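# Layer potentials for higher order elliptic systems on Lipschitz graph domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barton, Hofmann and Mayboroda proved square function estimates in the half-space for the layer potentials of higher order elliptic operators with $t$-independent coefficients. They conjectured that these estimates hold on Lipschitz graph domains. We prove the conjecture, for systems and with no restriction on the Lipschitz constant, together with $L^p$ area integral and nontangential estimates. The main step is an exact reduction to a second order system. As an application we solve the $L^2$ Neumann problem on Lipschitz graph domains for positive definite Hermitian coefficients of any order. We also show that the $L^2$ Dirichlet and regularity problems can fail for such coefficients, even in the half-plane.

## 1. Introduction

### 1.1. Setting

Let $m,n,N\ge1$, and write points of $\mathbb R^{n+1}$ as $(x,t)$. For a $\mathbb C^N$-valued function $u$, let $\nabla^ku$ be the full tensor of $k$th derivatives, with values in $\mathbb T^k=(\mathbb C^{n+1})^{\otimes k}\otimes\mathbb C^N$. Inner products are linear in the first variable.

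We consider $L=(\nabla^m)^*A\nabla^m$, where $A=A(x)$ is a measurable matrix acting on $\mathbb T^m$ and

$$|A|\le\Lambda,\qquad \operatorname{Re}\int_{\mathbb R^{n+1}}\langle A\nabla^mv,\nabla^mv\rangle\ge\lambda\int_{\mathbb R^{n+1}}|\nabla^mv|^2\quad\text{for } v\in\dot W^{m,2}(\mathbb R^{n+1}).\tag{1}$$

Every operator $(-1)^m\sum_{|\alpha|=|\beta|=m}\partial^\alpha A_{\alpha\beta}\partial^\beta$ can be written in this way with the same sesquilinear form.

Let $\varphi:\mathbb R^n\to\mathbb R$ be Lipschitz. Put $\Omega=\{t>\varphi(x)\}$ and $\operatorname{Tr}v(x)=\nabla^{m-1}v(x,\varphi(x))$. Call a pair $(f,g)$ *admissible* if

- $f=\operatorname{Tr}\Phi$ for some $\Phi\in\dot W^{m,2}(\Omega)$, and $\nabla f\in L^2(\mathbb R^n)$;
- $g\in L^2(\mathbb R^n;\mathbb T^{m-1})$ has compact support and mean zero.

Let $\mathcal G=\nabla^m\dot W^{m,2}(\mathbb R^{n+1})$. By the trace and Poincaré inequalities and the Lax–Milgram lemma, there is a unique $U\in L^2(\mathbb R^{n+1})$ with

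$$U-1_\Omega\nabla^m\Phi\in\mathcal G,\qquad \int_{\mathbb R^{n+1}}\langle AU,\nabla^mv\rangle=\int_{\mathbb R^n}\langle g,\operatorname{Tr}v\rangle\,dx\quad\text{for } v\in\dot W^{m,2}(\mathbb R^{n+1}).\tag{2}$$

Off the graph, $U=\nabla^mu$ with $u=\mathcal Sg-\mathcal Df$. This is the definition in [BHM1] of the single and double layer potentials, with the half-space replaced by $\Omega$ and the surface element absorbed in $g$.

Let $\Delta(x,s)$ denote a ball in $\mathbb R^n$, and put

$$[k]_r(x,s)=\Big(\frac1{|\Delta(x,s)|}\int_{\Delta(x,s)}|k|^r\Big)^{1/r},\qquad \mathcal M_rk(x)=\sup_{s>0}\,[k]_r(x,s).$$

For a function $F_s(x)$ on $\mathbb R^n\times(0,\infty)$, the area integral and the modified nontangential maximal function are

$$\mathcal AF(x)^2=\int_0^\infty[F_s]_2(x,s)^2\,\frac{ds}s,\qquad \widetilde NF(x)^2=\sup_{s>0}\frac1s\int_s^{2s}[F_r]_2(x,s)^2\,dr.$$

Note that $\widetilde NF\lesssim\mathcal AF$. We apply these on either side of the graph using the coordinate $s=|t-\varphi(x)|$, which is comparable to the distance to $\partial\Omega$.

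### 1.2. Previous results

**Layer potentials.** For $\varphi=0$ and $N=1$, the main theorem of [BHM1] is estimate (3) below. Its extension to Lipschitz graphs is conjectured there. The obstacle is that flattening the boundary destroys the form of $L$ when $m\ge2$.

Rough data, nontangential bounds and $L^p$ bounds were obtained in [BHM2, BHM4, B2, B3], again for scalar equations in the half-space. On Lipschitz graphs, such estimates are known for constant coefficients, by [CMM], and for second order systems [R, AS].

**Neumann problem.** For self-adjoint higher order equations in the half-space, the Neumann problem was solved in $L^2$ in [BHM3, BHM4] and for a range of $p<2$ in [B3]. On Lipschitz domains it was solved for the bilaplacian [V, Sh]. As noted in [BHM3], it was open on Lipschitz domains even for general constant coefficients.

**Dirichlet problem.** The $L^2$ Dirichlet and regularity problems are solvable for self-adjoint second order operators with $t$-independent coefficients [JK, KP, AAM1]. They are also solvable for real constant coefficients of any order [PV]. The case of higher order self-adjoint $t$-independent coefficients was left open in [BHM3].

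### 1.3. New results

Constants depend only on $m,n,N,\lambda,\Lambda,\|\nabla\varphi\|_\infty$ and the exponent $p$.

**Theorem 1.** *Assume (1). There is $\varepsilon>0$ such that the following holds with $p_-=\max(1,\frac{2n}{n+2}-\varepsilon)$ and with $p_+$ its conjugate exponent. If $(f,g)$ is admissible and $u=\mathcal Sg-\mathcal Df$, then on each side of the graph:*

*(a) $\|\mathcal A(s\nabla^m\partial_tu)\|_p\lesssim\|\nabla f\|_p+\|g\|_p$ for $p_-<p<p_+$.*

*(b) $\|\widetilde N(\nabla^mu)\|_p\lesssim\|\nabla f\|_p+\|g\|_p$ for $p_-<p<2+\varepsilon$.*

*(c) If $f\in L^2$ and $g=\operatorname{div}G$ with $G\in L^2$, then, after adding a polynomial of degree at most $m-1$ to $u$,*

$$\|\mathcal A(s\nabla^mu)\|_p+\|\widetilde N(\nabla^{m-1}u)\|_p\lesssim\|f\|_p+\|G\|_p\qquad\text{for } 2-\varepsilon<p<p_+.$$

*If $n=1$, all three estimates hold for $1<p<\infty$.*

The potentials therefore extend by density to the corresponding Lebesgue and Whitney–Sobolev spaces. The case $p=2$ of (a) is the conjecture of [BHM1]:

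$$\int_{\mathbb R^{n+1}\setminus\partial\Omega}\big(|\nabla^m\partial_t\mathcal Sg|^2+|\nabla^m\partial_t\mathcal Df|^2\big)\operatorname{dist}(\cdot,\partial\Omega)\lesssim\|g\|_2^2+\|\nabla f\|_2^2.\tag{3}$$

The ranges of $p$ are those known for general coefficients in the half-space [B3]. That paper gives larger ranges for operators with better interior regularity, which we do not pursue.

The next two theorems concern coefficients satisfying

$$A=A^*,\qquad |A|\le\Lambda,\qquad \langle A(x)\zeta,\zeta\rangle\ge\lambda|\zeta|^2\quad\text{for all symmetric }\zeta\in\mathbb T^m.\tag{4}$$

This is stronger than the ellipticity on horizontal slices used in [BHM3].

**Theorem 2.** *Assume (4). For every $g\in L^2(\mathbb R^n;\mathbb T^{m-1})$ there is $u\in W^{m,2}_{loc}(\Omega)$ with $\widetilde N(\nabla^mu)\in L^2$ and*

$$\int_\Omega\langle A\nabla^mu,\nabla^mv\rangle=\int_{\mathbb R^n}\langle g,\operatorname{Tr}v\rangle\,dx\qquad\text{for all }v\in C_c^\infty(\mathbb R^{n+1}).\tag{5}$$

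*It is unique up to polynomials of degree at most $m-1$, and*

$$\|\widetilde N(\nabla^mu)\|_2+\|\mathcal A(s\nabla^m\partial_tu)\|_2\lesssim\|g\|_2.$$

**Theorem 3.** *Let $n=N=1$ and $m=2$, and let either (i) $\varphi=0$ or (ii) $\varphi(x)=-|x|$. There is $A$ satisfying (4), constant on $x>0$ and on $x<0$, and real in case (ii), with the following property.*

*For all large $R$ there is a solution $u_R$ of $Lu=0$ in $\Omega$, smooth up to the boundary on each side of $x=0$, such that $u_R,\partial_tu_R\in\dot W^{2,2}(\Omega)$, $\widetilde N(\nabla^2u_R)\in L^2$, and*

$$\|\nabla^2u_R\|_{L^2(\partial\Omega)}\le C,\qquad \|\widetilde N(\partial_t^2u_R)\|_2\ge c\sqrt{\log R},\qquad \|\mathcal A(s\partial_t^3u_R)\|_2\ge c\sqrt{\log R}.$$

Thus the regularity estimate $\|\widetilde N(\nabla^2u)\|_2\lesssim\|\nabla\operatorname{Tr}u\|_2$ fails along $u_R$. The Dirichlet estimate $\|\widetilde N(\nabla u)\|_2\lesssim\|\operatorname{Tr}u\|_2$ fails along $\partial_tu_R$. Their square function versions fail too.

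By Theorem 2, every Neumann datum $g$ of $u_R$ has $\|g\|_2\gtrsim\sqrt{\log R}$. Hence case (i) disproves, at $p=2$, a second conjecture of [BHM1, §2.2.1]: that the $L^p$ norm of the Neumann data is controlled by that of $\nabla^mu$ on the boundary.

## 2. Exact reduction to second order

The projection onto $\mathcal G$ is a product of $m$ projections onto ordinary gradients. We exploit this with the familiar device from linear algebra of encoding a product by a cyclic block matrix.

For a $\mathbb T^{m-1}$-valued function $w$, let $\nabla_jw\in\mathbb T^m$ be its gradient, with the index of differentiation placed in the $j$th slot. Thus $\nabla_j\nabla^{m-1}u=\nabla^mu$ for every $j$.

Let $P_j$ be the orthogonal projection of $L^2(\mathbb R^{n+1};\mathbb T^m)$ onto $\nabla_j\dot W^{1,2}$. It is the Fourier multiplier $\xi\xi^T/|\xi|^2$ acting in the $j$th slot. These projections commute. The symbol of $P=P_1\cdots P_m$ projects onto $\xi^{\otimes m}\otimes\mathbb C^N$, so $P$ is the projection onto $\mathcal G$.

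For $w=(w_1,\dots,w_m)$ and $v=(v_1,\dots,v_m)$, write $W_j=\nabla_jw_j$, $V_j=\nabla_jv_j$ and $W_0=W_m$. Given $K>0$, define a bounded $t$-independent matrix $\mathbf A$ by

$$\langle\mathbf A\nabla w,\nabla v\rangle=\langle AW_m,V_1\rangle+K\sum_{j=1}^m\langle W_j-W_{j-1},V_j\rangle.\tag{6}$$

**Proposition 4.** *If $K=K(m,\lambda,\Lambda)$ is large, then $\mathbf A$ satisfies Gårding's inequality on $\dot W^{1,2}(\mathbb R^{n+1})$. For admissible $(f,g)$, let $w$ be the Lax–Milgram solution of*

$$w_j-1_\Omega\nabla^{m-1}\Phi\in\dot W^{1,2}(\mathbb R^{n+1}),\qquad \int_{\mathbb R^{n+1}\setminus\partial\Omega}\langle\mathbf A\nabla w,\nabla v\rangle=\int_{\mathbb R^n}\langle g(x),v_1(x,\varphi(x))\rangle\,dx\tag{7}$$

*for all $v\in\dot W^{1,2}(\mathbb R^{n+1})$. Then $W_m$, computed off the graph, is the field $U$ of (2).*

*Proof.* Let $w\in\dot W^{1,2}$ and $\delta^2=\sum_j\|W_j-W_{j-1}\|_2^2$. Since the sum is cyclic,

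$$\operatorname{Re}\sum_j\int\langle W_j-W_{j-1},W_j\rangle=\delta^2/2.$$

Put $Z=PW_m\in\mathcal G$. Since $P_jW_j=W_j$,

$$\|W_m-Z\|_2\le\sum_j\|(1-P_j)W_m\|_2\le\sum_j\|W_m-W_j\|_2\le C\delta.$$

Hence $\|W_j-Z\|_2\le C\delta$ for all $j$. By (1),

$$\operatorname{Re}\int\langle AW_m,W_1\rangle\ge\lambda\|Z\|_2^2-C\delta\|Z\|_2-C\delta^2\ge\tfrac\lambda2\|Z\|_2^2-C'\delta^2.$$

With $K=2C'+2$, the real part of the integral of (6) at $v=w$ is at least $\frac\lambda2\|Z\|_2^2+\delta^2\gtrsim\|\nabla w\|_2^2$.

Now let $w$ solve (7), and put $X=1_\Omega\nabla^m\Phi$. Then $W_j-X$ lies in the range of $P_j$. Testing with only $v_j$ nonzero gives $P_j(W_j-W_{j-1})=0$ for $j\ge2$. Therefore $W_j-X=P_j(W_{j-1}-X)$, and

$$W_m-X=P_m\cdots P_2(W_1-X)=P(W_1-X)\in\mathcal G.$$

Finally, test with $v_1=\dots=v_m=\nabla^{m-1}v$, where $v\in\dot W^{m,2}$. The sum in (6) telescopes to zero, so $W_m$ satisfies (2). ∎

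## 3. Second order systems under Gårding's inequality

The second order theory of [AAM1, R, AS] assumes accretivity on each horizontal slice. This is stronger than the inequality in Proposition 4, so we prove the estimates we need.

The methods of this section are known. The operator $DB$ is from [AAM1]. The stopping time argument is that of the Kato problem [AHLMT], as presented in [AAM2]. That resolvent bounds can replace accretivity is an idea of [HMP]. The use of tent spaces follows [AS, FMP].

We use three classical results.

**(H1)** (Dorronsoro [Do]; see also [Tr, Theorem 3.5.1].) Let $1\le q\le2$ and $\beta(x,s)=s^{-1}\inf_\ell[\kappa-\ell]_q(x,s)$, where $\ell$ ranges over affine functions. Then

$$\Big\|\Big(\int_0^\infty\beta(\cdot,s)^2\frac{ds}s\Big)^{1/2}\Big\|_p\lesssim\|\nabla\kappa\|_p\qquad\text{for }\max\Big(1,\frac{nq}{n+q}\Big)<p<\infty.$$

**(H2)** ([CMS, CV].) Let $\mathcal CF(x)^2=\sup_{\Delta\ni x}|\Delta|^{-1}\int_0^{r_\Delta}\int_\Delta|F|^2\,dy\,ds/s$, where $r_\Delta$ is the radius of $\Delta$. Let $N_*G(x)=\sup_{|x-y|<s}|G_s(y)|$. Then $\|\mathcal AF\|_p\lesssim\|\mathcal CF\|_p$ for $2<p<\infty$. For $1<p<\infty$,

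$$\iint|F||G|\frac{dx\,ds}s\lesssim\|\mathcal AF\|_p\|\mathcal AG\|_{p'},\qquad \|\mathcal A(FG)\|_p\lesssim\|\mathcal CF\|_\infty\|N_*G\|_p.$$

**(H3)** (McIntosh; see [ADM].) Let $T$ be bisectorial on a Hilbert space. Consider holomorphic $\vartheta$ on a larger bisector, with power decay at $0$ and $\infty$. If $\int_0^\infty\|\vartheta(sT)h\|^2ds/s\lesssim\|h\|^2$ holds on $\overline{\operatorname{ran}T}$ for one $\vartheta$ that is nontrivial on both sectors, then it holds for all such $\vartheta$ and all $h$. If it holds for $T$ and $T^*$, then $T$ has a bounded $H^\infty$ calculus on $\overline{\operatorname{ran}T}$.

### 3.1. The operator $DB$

Let $\mathbf A(x)=\begin{pmatrix}a&b\\c&d\end{pmatrix}$ be any bounded matrix acting on $\nabla w=(\partial_sw,\nabla_xw)$ and satisfying Gårding's inequality on $\mathbb R^{n+1}$. We split vectors accordingly as $k=(k_\perp,k_\parallel)$.

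Test with $v(x)e^{i\tau s}\chi(s/R)$, where $\chi$ is a cutoff, and let $R\to\infty$. This gives

$$\operatorname{Re}\langle\mathbf A\nabla_\tau v,\nabla_\tau v\rangle_{L^2(\mathbb R^n)}\gtrsim\|\nabla_\tau v\|_2^2,\qquad \nabla_\tau v=(i\tau v,\nabla v),\quad v\in H^1,\ \tau\in\mathbb R.\tag{8}$$

Letting $\tau\to\infty$ shows that $\operatorname{Re}a\gtrsim1$ a.e. Taking $\tau=0$ shows that $d$ is accretive on gradients. Define

$$Dk=(\operatorname{div}k_\parallel,-\nabla k_\perp),\qquad B=\begin{pmatrix}1&0\\c&d\end{pmatrix}\begin{pmatrix}a&b\\0&1\end{pmatrix}^{-1},\qquad T=DB.$$

The operator $D$ is self-adjoint. The closure of its range is $\mathcal H=\{h\in L^2:\operatorname{curl}h_\parallel=0\}$. Let $\mathbb P=\operatorname{diag}(1,\mathbb P_\parallel)$ be the orthogonal projection onto $\mathcal H$. By Riesz transform bounds, every $h\in\mathcal H$ has the form $D\kappa$ with $\|\nabla\kappa\|_p\approx\|h\|_p$ for $1<p<\infty$.

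The matrix $B^*$ arises in the same way from $\begin{pmatrix}a^*&-c^*\\-b^*&d^*\end{pmatrix}$, which also satisfies (8). So everything we prove for $T$ holds for $T'=DB^*$.

**Lemma 5.** *The map $\mathbb PB$ is an isomorphism of $\mathcal H$. For $p$ near $2$, and for all $1<p<\infty$ if $n=1$,*

$$\|\mathbb PBh\|_p\approx\|h\|_p\qquad(h\in\mathcal H).\tag{9}$$

*Moreover, $\|(i\tau+T)^{-1}\|\lesssim1/|\tau|$ for real $\tau\ne0$.*

*Proof.* Both factors of $B$ are triangular and $a$ is invertible. So it suffices to invert $\mathbb P_\parallel d$ on gradient fields. For small $\theta>0$, the operator $\mathbb P_\parallel(1-\theta d)\mathbb P_\parallel$ has norm less than $1$ on $L^2$. By Riesz–Thorin, the same holds on $L^p$ for $p$ near $2$. A Neumann series gives the inverse. If $n=1$, then $\mathbb P=1$ and $d$ has a bounded pointwise inverse.

For the resolvent, write $F=((\mathbf AY)_\perp,Y_\parallel)$, so that $BF=(Y_\perp,(\mathbf AY)_\parallel)$. With $v=Y_\perp/(i\tau)$, the equation $(i\tau+T)F=h$ is equivalent to $v\in H^1$ and

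$$Y=\nabla_\tau v+(0,h_\parallel/(i\tau)),\qquad \langle\mathbf AY,\nabla_\tau v'\rangle=-\langle h_\perp,v'\rangle\quad\text{for all }v'\in H^1.$$

By (8) there is a unique solution, and $\|Y\|_2\lesssim\|h\|_2/|\tau|$. ∎

Thus $T$ is bisectorial, and $R_\zeta=(1+i\zeta T)^{-1}$ is uniformly bounded for $\zeta$ in a double sector about the real axis.

Given $k\in\operatorname{dom}D$, let $h\in\mathcal H$ solve $\mathbb PBh=\mathbb Pk$. Then $Dk=Th$. It follows that $\overline{\operatorname{ran}T}=\mathcal H$ and that $R_\zeta\,\zeta D$ extends to a uniformly bounded map $L^2\to\mathcal H$.

Fix a bisector $\Sigma$ of angle less than $\pi/2$ but larger than the angles of $T$ and $T'$. Put $J=2n+6$, and define

$$\Psi=\{\psi\text{ holomorphic on }\Sigma:|\psi(z)|\lesssim\min(|z|^J,|z|^{-3})\},\qquad \mathcal R=\operatorname{span}\{(1+iz)^{-j}:j\ge3\}.$$

For $\vartheta\in\Psi+\mathcal R$, the operator $\vartheta(sT)sD$ likewise extends to $L^2$, and

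$$\vartheta(sT)sDk=(z\vartheta)(sT)h\qquad\text{if }h\in\mathcal H\text{ and }\mathbb PBh=\mathbb Pk.\tag{10}$$

### 3.2. Local bounds

Call a family $(\Theta_s)_{s>0}$ *$r$-local* if

$$[\Theta_sk]_2(x,s)\lesssim\sum_{j\ge1}8^{-j}[k]_r(x,2^js).$$

For $r\le2$ such a family is $2$-local, and it extends by truncation to all $k$ whose $L^2$ averages grow at most linearly.

**Lemma 6.** *There is $q\in(1,2)$ such that, for $\vartheta\in\Psi+\mathcal R$, the family $\vartheta(sT)sD$ is $q$-local. The families $\vartheta(sT)$, $\vartheta(sT)^*$ and $R_s^jsD$ with $j\ge1$ are $2$-local.*

*Proof.* If $\rho$ is real, bounded and Lipschitz, then $e^\rho De^{-\rho}=D+E$, where $E$ is a multiplication operator with $|E|\lesssim|\nabla\rho|$. If $\|\nabla\rho\|_\infty\le c/|\zeta|$ with $c$ small, then

$$e^\rho R_\zeta e^{-\rho}=(1+i\zeta R_\zeta EB)^{-1}R_\zeta.$$

So the conjugates of $R_\zeta$ and $R_\zeta\zeta D$ are uniformly bounded. Between sets at distance $\varrho$, these operators therefore have $L^2$ norm $O(e^{-c\varrho/|\zeta|})$. The same holds for $R_\zeta^j$ and $R_\zeta^j\zeta D$.

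For $\psi\in\Psi$, Cauchy's formula bounds the corresponding norms of $\psi(sT)$ and $\psi(sT)sD$ by

$$C\int_0^\infty\min((sr)^J,(sr)^{-2})\,e^{-cr\varrho}\,\frac{dr}r\lesssim(1+\varrho/s)^{-J}.$$

Summing over dyadic annuli proves $2$-locality of all the families.

Next, let $h\in\mathcal H$ and $F=(1-isT')^{-1}h\in\mathcal H$. The function $k=\mathbb PB^*F$ satisfies $Dk=T'F$, so $\|k\|_2+s\|\nabla k\|_2\lesssim\|h\|_2$. Sobolev's inequality and (9) give $\|F\|_r\lesssim s^{n/r-n/2}\|h\|_2$ for some $r>2$.

Hence $(1-isT')^{-2}sD$ maps $L^2$ to $L^r$ with this bound. Its adjoint $R_s^2sD$ maps $L^{r'}$ to $L^2$ with the same bound. So does $\vartheta(sT)sD$, because $((1+iz)^2\vartheta)(sT)$ is uniformly bounded on $L^2$.

Interpolating halfway with the $L^2$ decay gives $L^q\to L^2$ decay of order $J/2=n+3$ for some $q<2$. Summing over annuli proves $q$-locality. ∎

Put $p_*=\max(1,nq/(n+q))$. Choose $\varepsilon>0$ so small that $p_-\ge p_*$, that $(2-\varepsilon,2+\varepsilon)\subset(p_-,p_+)$, and that (9) holds for $|p-2|<\varepsilon$.

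### 3.3. Square functions

**Lemma 7.** *The operator $T$ has a bounded $H^\infty$ calculus on $\mathcal H$. For $\vartheta\in\Psi+\mathcal R$, $k\in L^2$ and $h\in\mathcal H$:*

*(a) $\|\mathcal A(\vartheta(sT)sDk)\|_p\lesssim\|k\|_p$ for $2\le p<\infty$.*

*(b) If $\vartheta(0)=0$, then $\|\mathcal A(\vartheta(sT)^*k)\|_p\lesssim\|k\|_p$ for $2\le p<\infty$.*

*(c) If $\vartheta(0)=0$, then $\|\mathcal A(\vartheta(sT)h)\|_p\lesssim\|h\|_p$ for $p_-<p<\infty$.*

*Proof.* **Step 1: the principal part.** Define the matrix $\gamma_s(x)$ by $\gamma_se=\vartheta(sT)e$ for constant vectors $e$. By Lemma 6, $[\gamma_s]_2(x,s)\lesssim1$. Let $\eta_s$ be a standard mollifier supported in $\Delta(0,s)$.

Write $h=D\kappa$. For every affine $\ell$, the function $D\ell$ is constant, so

$$\vartheta(sT)h-\gamma_s\,\eta_s*h=\vartheta(sT)D(\kappa-\ell)-\gamma_s\,\eta_s*D(\kappa-\ell).$$

Choose $\ell$ to be a best $L^q$ approximation to $\kappa$ on $\Delta(x,2s)$. Comparing best approximations on successive dyadic dilates gives

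$$[\kappa-\ell]_q(x,2^js)\lesssim2^js\sum_{i=1}^j\beta(x,2^is).$$

By Lemma 6,

$$[\vartheta(sT)h-\gamma_s\,\eta_s*h]_2(x,s)\lesssim\sum_{i\ge1}4^{-i}\beta(x,2^is).$$

Now (H1) yields

$$\|\mathcal A(\vartheta(sT)h-\gamma_s\,\eta_s*h)\|_p\lesssim\|h\|_p\qquad(p_-<p<\infty).\tag{11}$$

Let $E_s$ denote averaging over dyadic cubes with side length in $[s,2s)$. For $p=2$ we may replace $\eta_s*h$ by $E_sh$ in (11). Indeed, $[\gamma_s]_2\lesssim1$, and on each such cube $Q$,

$$|\eta_s*h-E_sh|\le|E_s(\eta_s*h-E_sh)|+Cs\sup_Q|\nabla\eta_s*h|.$$

Both terms satisfy the classical Littlewood–Paley estimate.

**Step 2: the quadratic estimate.** Take $\vartheta(z)=z(1+iz)^{-4}\in\mathcal R$. We show that $|\gamma_s|^2dx\,ds/s$ is a Carleson measure.

Fix a dyadic cube $Q$ of side $l$ and a unit vector $e$. Cutting off an affine function gives $\kappa$ with $D\kappa=e$ on $Q$ and $\|D\kappa\|_2^2\lesssim|Q|$. For $0<\delta<1/4$ put $b_Q=R_{\delta l}D\kappa\in\mathcal H$. Then $\|b_Q\|_2^2\le C_0|Q|$, with $C_0$ independent of $\delta$, and

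$$b_Q-e=-i\delta l\,D(Bb_Q)\quad\text{on }Q.$$

Integrate this against a cutoff supported in $Q$ that equals $1$ outside a boundary layer of width $\delta l$. Cauchy–Schwarz on that layer gives $|\int_Q(b_Q-e)|\le C\delta^{1/2}|Q|$. Fix $\delta$ so that the right side is at most $|Q|/4$.

Since $\|\vartheta(sT)b_Q\|_2\lesssim s\|Tb_Q\|_2\lesssim(s/l)|Q|^{1/2}$, Step 1 gives

$$\int_0^l\int_Q|\gamma_sE_sb_Q|^2\,\frac{dx\,ds}s\lesssim|Q|.\tag{12}$$

Let $Q_i$ be the maximal dyadic subcubes of $Q$ on which either the mean of $\operatorname{Re}\langle b_Q,e\rangle$ is less than $1/4$, or the mean of $|b_Q|$ exceeds $4C_0$. The cubes of each type contribute at most $|Q|/4$ to $\int_Q\operatorname{Re}\langle b_Q,e\rangle\ge3|Q|/4$. By Cauchy–Schwarz,

$$\Big|Q\setminus\bigcup Q_i\Big|\ge|Q|/(16C_0).$$

Cover the nonzero matrices by finitely many cones

$$\Gamma=\{\gamma:|\gamma/|\gamma|-\nu|\le1/(32C_0)\},\qquad|\nu|=1,$$

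using the operator norm. For a given cone, choose $e=\nu^*e'$ with $|e|=|e'|=1$. Write $\widehat Q=Q\times(0,l]$. If $(x,s)\in\widehat Q\setminus\bigcup\widehat Q_i$ and $\gamma_s(x)\in\Gamma$, then $|\gamma_sE_sb_Q|\ge|\gamma_s|/8$ at $x$.

By (12), the measure $\mu=1_{\{\gamma_s\in\Gamma\}}|\gamma_s|^2dx\,ds/s$ therefore satisfies

$$\mu(\widehat Q)\le C|Q|+\sum_i\mu(\widehat Q_i).$$

The same holds when $s$ is restricted to a compact subinterval of $(0,\infty)$. The restricted measure has finite dyadic Carleson norm, so that norm is at most $16C_0C$. Removing the restriction proves the claim.

By (11) and (H2), $T$ satisfies the quadratic estimate on $\mathcal H$, and so does $T'$. The restriction of $T^*=B^*D$ to $\overline{\operatorname{ran}T^*}=B^*\mathcal H$ is similar to $T'$ on $\mathcal H$. Thus (H3) gives the functional calculus and all quadratic estimates for $T$ and $T^*$.

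**Step 3: other exponents.** Let $\Theta_s=\vartheta(sT)sD$, or, if $\vartheta(0)=0$, let $\Theta_s$ be $\vartheta(sT)$ or $\vartheta(sT)^*$. By Step 2 and (10), $\|\mathcal A(\Theta_sk)\|_2\lesssim\|k\|_2$.

Let $\Delta\ni x$ have radius $r$, and put $k'=k1_{(4\Delta)^c}$. Locality gives

$$[\Theta_sk']_2(y,s)\lesssim(s/r)^3\mathcal M_2k(x)\qquad(y\in2\Delta,\ s<r).$$

Applying the $L^2$ bound to $k-k'$, we obtain $\mathcal C(\Theta_sk)\lesssim\mathcal M_2k$. With (H2), this proves (a) and (b).

Taking $k$ constant shows that $\mathcal C\gamma\in L^\infty$ whenever $\vartheta(0)=0$. Since $N_*(\eta_s*h)\lesssim\mathcal M_1h$, part (c) follows from (11) and (H2). ∎

### 3.4. The semigroup

Let $\chi^\pm$ be the indicator functions of the two sectors of $\Sigma$, and write $h^\pm=\chi^\pm(T)h$.

**Proposition 8.** *Let $h\in\mathcal H$, and for $s>0$ let $F_s=e^{-sT}h^+$ or $F_s=e^{sT}h^-$. Then*

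$$\|\mathcal A(s\partial_sF)\|_p+\|\widetilde NF\|_p\lesssim\|h\|_p\qquad(p_-<p<2+\varepsilon),\tag{13}$$

$$\|\mathcal A(s\partial_sF)\|_p+\|\widetilde N((BF)_\perp)\|_p\lesssim\|\mathbb PBh\|_p\qquad(2-\varepsilon<p<p_+).\tag{14}$$

*If $n=1$, both hold for $1<p<\infty$.*

*Proof.* We treat $h^+$; the argument for $h^-$ is the same.

Let $\psi_0=z^Je^{-z}\chi^+\in\Psi$. Then $h^+=c\int_0^\infty\psi_0(sT)^2h\,ds/s$. Pair this with $k\in L^2\cap L^{p'}$ and apply (H2) and Lemma 7(b),(c). This gives

$$\|h^+\|_p\lesssim\|h\|_p\qquad(p_-<p\le2).\tag{15}$$

For $k\in\mathcal H$ we have $\langle Bh^+,k\rangle=\langle Bh,\chi^+(T')k\rangle$, because $T^*B^*=B^*T'$. So (15) for $T'$ gives

$$\|\mathbb PBh^+\|_p\lesssim\|\mathbb PBh\|_p\qquad(2\le p<p_+).\tag{16}$$

By (9) and (16), estimate (15) extends to $p<2+\varepsilon$, and to all $p<\infty$ if $n=1$.

Choose $r\in\operatorname{span}\{(1+iz)^{-j}:j\ge4\}$ with $e^{-z}-r(z)=O(z^{J+1})$ at $0$. This is possible because $(1+iz)^{-1}-1$ is a local coordinate at $0$. Put $\psi=(e^{-z}-r)\chi^+$. Then $\psi,z\psi,\psi/z\in\Psi$ and $r,zr\in\mathcal R$. Moreover,

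$$F_s=\psi(sT)h+r(sT)h^+,\qquad -s\partial_sF_s=(z\psi)(sT)h+(zr)(sT)h^+.$$

For (13), Lemma 7(c) and (15) bound the area integral of every term on the right except $r(sT)h^+$. For that term, write $h^+=D\kappa$ and subtract from $\kappa$ its mean on $\Delta(x,s)$. The $q$-locality of $r(sT)sD$ and the Sobolev–Poincaré inequality give

$$[r(sT)h^+]_2(x,s)\lesssim\mathcal M_{p_*}(\nabla\kappa)(x).$$

This proves (13).

For $p\le2$, estimate (14) follows from (13) and (9). For $p>2$, put $k=\mathbb PBh$ and $k^+=\mathbb PBh^+$. By (10),

$$-s\partial_sF_s=\psi(sT)sDk+r(sT)sDk^+,$$

which is controlled by Lemma 7(a) and (16).

The function $r_1=(r-1)/z$ lies in $\operatorname{span}\{(1+iz)^{-j}:j\ge1\}$, and

$$(BF_s)_\perp=k^+_\perp+\big(B\,r_1(sT)sDk^+\big)_\perp+\big(B\,(\psi/z)(sT)sDk\big)_\perp.$$

By Lemma 6, $\widetilde N$ of the first two terms is at most $C\mathcal M_2k^+$. Lemma 7(a) controls the third. ∎

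## 4. Proof of Theorem 1

Take $w$ from Proposition 4 and pull it back by $(x,s)\mapsto(x,\varphi(x)+s)$. This map is bi-Lipschitz, has Jacobian $1$, and has derivative independent of $s$. So the pulled-back second order system has bounded $s$-independent coefficients and satisfies Gårding's inequality. We keep the names $w$ and $\mathbf A$.

Off $s=0$ put $F=((\mathbf A\nabla w)_\perp,\nabla_xw)\in L^2(\mathbb R^{n+1})$. By Proposition 4,

$$\nabla^mu(x,\varphi(x)+s)=C(x)F(x,s)\tag{17}$$

for a bounded matrix $C(x)$. Also $\nabla^{m-1}u-w_m$ is constant on each side.

The jump of $w$ across $s=0$ is $\mathbf f=(f,\dots,f)$. Put $\mathbf g=(g,0,\dots,0)$. Equation (7) and the equality of mixed distributional derivatives of $w$ give

$$\partial_sF+DBF=h\otimes\delta_0,\qquad h=(-\mathbf g,\nabla\mathbf f)\in\mathcal H.$$

Taking the Fourier transform in $s$ gives $\widehat F(\tau)=(i\tau+T)^{-1}h$ for a.e. $\tau$. We claim, as in [R], that

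$$F_s=e^{-sT}h^+\quad(s>0),\qquad F_s=-e^{-sT}h^-\quad(s<0).$$

The right side defines a bounded $L^2$-valued function that tends to $0$ as $|s|\to\infty$. Away from $\tau=0$, its Fourier transform is $(i\tau+T)^{-1}h$. So it differs from $F$ by a polynomial in $s$, which vanishes because $F\in L^2$.

Parts (a) and (b) now follow from (17) and Proposition 8, since $\|\mathbb PBh\|_p\lesssim\|h\|_p$.

For (c), we have $h=Dk$ with $k=-(\mathbf f,\mathbf G)$ and $\mathbf G=(G,0,\dots,0)$. Choose $h_1\in\mathcal H$ with $\mathbb PBh_1=\mathbb Pk$, so that $Th_1=h$. For $s>0$ put $F^1_s=e^{-sT}h_1^+$. Then $F=TF^1=-\partial_sF^1$, and hence

$$\partial_sw=(BF)_\perp=-\partial_s(BF^1)_\perp,\qquad \nabla_xw=F_\parallel=-\nabla_x(BF^1)_\perp.$$

Thus $w=-(BF^1)_\perp$ up to a constant, and (14) applied to $h_1$ gives (c). The constant subtracted from $\nabla^{m-1}u$ is a symmetric tensor, because the difference is square integrable on slices. It therefore comes from a polynomial of degree $m-1$. The side $s<0$ is identical. ∎

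## 5. Proof of Theorem 2

We use a finite difference form of the one-sided Rellich estimate of [BHM3]. Write

$$U_s(x)=\nabla^mu(x,\varphi(x)+s),\qquad \tau_hu(x,t)=u(x,t+h),\qquad \mathcal E(Z)=\int_{\mathbb R^n}\langle AZ,Z\rangle.$$

Fix $h>0$ and put $V_s=U_{s+h}-U_s$. Since $A=A^*$,

$$2\operatorname{Re}\int_0^R\langle AU_s,V_s\rangle_{L^2}\,ds=\int_R^{R+h}\mathcal E(U_s)\,ds-\int_0^h\mathcal E(U_s)\,ds-\int_0^R\mathcal E(V_s)\,ds.\tag{18}$$

**Existence.** First let $g$ have compact support and mean zero. By Lax–Milgram there is $u\in\dot W^{m,2}(\Omega)$ satisfying (5) for all $v\in\dot W^{m,2}(\Omega)$. Take $v=\tau_hu-u$ and let $R\to\infty$ in (18). Then

$$\lambda\int_0^h\|U_s\|_2^2\,ds\le2\|g\|_2\|\operatorname{Tr}v\|_2\le2\|g\|_2\int_0^h\|U_s\|_2\,ds.$$

Hence $h^{-1}\int_0^h\|U_s\|_2^2\,ds\lesssim\|g\|_2^2$.

As $h\to0$, the functions $h^{-1}\int_0^h\nabla^{m-1}u(x,\varphi(x)+s)\,ds$ converge in $L^2_{loc}$ to $f=\operatorname{Tr}u$. Their gradients have $L^2$ norm $O(\|g\|_2)$. So $\|\nabla f\|_2\lesssim\|g\|_2$.

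Thus $(f,g)$ is admissible, and $1_\Omega\nabla^mu$ solves (2) with $\Phi=u$. Theorem 1 gives the required estimates.

Such $g$ are dense in $L^2$. Since $\int_0^h\|U_s\|_2^2\,ds\le h\|\widetilde NU\|_2^2$, equation (5) passes to the limit.

**Uniqueness.** Let $g=0$ and $\widetilde NU\in L^2$. Put $\omega(s)^2=s^{-1}\int_{s/2}^{2s}\|U_r\|_2^2\,dr$.

The averages defining $\widetilde NU$ at height $s$ are bounded both by $\widetilde NU(x)$ and by $Cs^{-n/2}\|\widetilde NU\|_2$. So $\omega$ is bounded. By dominated convergence, $\omega^*(R):=\sup_{s\ge R}\omega(s)$ tends to $0$ as $R\to\infty$.

All $\partial_t^ku$ are solutions in $\Omega$. Caccioppoli's inequality [B1] on Whitney balls and the Sobolev inequality in $s$ give

$$\|\partial_s^kU_s\|_2\le C_ks^{-k}\omega(s)\qquad(k\ge0).\tag{19}$$

Let $v=(\tau_h-1)(1-\tau_R)^{m+1}u$. For $0\le j\le m$, write $m-j$ of the factors $1-\tau_R$ as $-\int_0^R\tau_r\partial_t\,dr$. At least two differences remain, so (19) gives

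$$\|\nabla^jv(\cdot,\varphi+s)\|_2\le C_{h,R,u}(1+s)^{-2}.$$

Thus $v\in W^{m,2}(\Omega)$ and $|U||\nabla^jv|\in L^1(\Omega)$ for every $j\le m$. By cutting off and then approximating by smooth functions, we may use $v$ in (5):

$$\int_0^\infty\langle AU_s,(1-\tau_R)^{m+1}V_s\rangle_{L^2}\,ds=0.$$

For $s\ge R$, estimate (19) gives

$$\|V_s\|_2\lesssim\frac{h\,\omega^*(R)}R,\qquad \|(1-\tau_R)^{m+1}V_s\|_2\lesssim\frac{hR\,\omega^*(R)}{s^2}.$$

Expanding $(1-\tau_R)^{m+1}$ on $0<s<R$, we conclude that

$$\Big|\int_0^R\langle AU_s,V_s\rangle_{L^2}\,ds\Big|\lesssim h\,\omega^*(R)\sup_s\|U_s\|_2\longrightarrow0.$$

Letting $R\to\infty$ in (18) yields $\int_0^h\mathcal E(U_s)\,ds\le0$. Since $h$ is arbitrary, $U=0$. ∎

## 6. Proof of Theorem 3

We construct a homogeneous solution of degree $2-\sigma$, with $\operatorname{Re}\sigma=1/2$, whose Hessian vanishes on the boundary away from the origin. We then truncate it. All powers are principal branches.

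### 6.1. A family of solutions

Put $X_ju=(\operatorname{sgn}x)^j\partial_x^j\partial_t^{2-j}u$ for $j=0,1,2$. A positive definite Hermitian matrix $(a_{lj})$ defines coefficients satisfying (4) through

$$\langle A\nabla^2u,\nabla^2v\rangle=\sum_{j,l}a_{lj}X_ju\,\overline{X_lv}.$$

This form is invariant under $x\mapsto-x$. Define

$$a(\mu,\mu')=\sum_{j,l}a_{lj}\mu^j\mu'^{\,l},\qquad P(\mu)=a(\mu,\mu),\qquad \frac{a(\mu,\mu')-P(\mu)}{\mu'-\mu}=b_0(\mu)+b_1(\mu)\mu'.$$

In our examples $P$ has four distinct nonreal roots $\mu_k$. Let $\Theta$ be holomorphic on $\mathbb C\setminus(-\infty,0]$, and set

$$u=\sum_kc_k\Theta(t+\mu_kx)\qquad\text{in }\Omega\cap\{x>0\}.$$

For $v\in C_c^\infty(\Omega)$, the $k$th term contributes

$$c_k\Theta''(t+\mu_kx)\,(\partial_x-\mu_k\partial_t)\big(b_0(\mu_k)\bar v_t+b_1(\mu_k)\bar v_x\big)$$

to $\langle A\nabla^2u,\nabla^2v\rangle$. Integration by parts gives

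$$\int_{\Omega\cap\{x>0\}}\langle A\nabla^2u,\nabla^2v\rangle=-\int_0^\infty\Theta''(t)\sum_kc_k\big(b_0(\mu_k)\bar v_t+b_1(\mu_k)\bar v_x\big)(0,t)\,dt.$$

For an even or odd extension of $u$, only test functions of the same parity matter. On $x=0$, even test functions have $v_x=0$ and odd ones have $v_t=0$. Consequently, for every $\Theta$, the extension is a $C^1$ weak solution in $\Omega$ provided

$$\text{even case: }\sum c_k\mu_k=\sum c_kb_0(\mu_k)=0;\qquad\text{odd case: }\sum c_k=\sum c_kb_1(\mu_k)=0.\tag{20}$$

With $s=t-\varphi(x)$, write $t+\mu_kx=s+\nu_kx$. Thus $\nu_k=\mu_k$ in case (i) and $\nu_k=\mu_k-1$ in case (ii). We always take

$$c_k=\nu_k^\sigma/P'(\mu_k),\qquad\operatorname{Re}\sigma=\tfrac12.$$

Since $P$ has degree four,

$$\sum_kc_k\mu_k^j\nu_k^{-\sigma}=\sum_k\frac{\mu_k^j}{P'(\mu_k)}=0\qquad(j=0,1,2).\tag{21}$$

We now choose $a$ and $\sigma$ so that (20) holds.

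### 6.2. The wedge

Put $\nu=\mu-1$ and $\nu'=\mu'-1$. Take $\sigma=1/2$ and

$$a(\mu,\mu')=\nu^2\nu'^2+1-\tfrac12(\nu-\nu')^2.$$

This is the real positive definite form $X^2+Y^2+Z^2-XZ$, where for $x>0$

$$X=(\partial_x-\partial_t)^2u,\qquad Y=(\partial_x-\partial_t)\partial_tu,\qquad Z=\partial_t^2u.$$

We have $P=\nu^4+1$, $c_k=-\nu_k^{3/2}/4$ and $b_0=\nu^3-\nu^2+\mu/2$.

The sums $S_\alpha=\sum_k\nu_k^\alpha$ satisfy $S_{-\alpha}=S_\alpha$ and $S_{\alpha+4}=-S_\alpha$. Hence $S_{3/2}+S_{5/2}=0$ and $S_{9/2}-S_{7/2}=0$. These identities give the even case of (20).

### 6.3. The half-plane

Take

$$\mu_1=-1+i\delta,\qquad\mu_2=-4+i\kappa\delta,\qquad\mu_3=\bar\mu_1,\qquad\mu_4=\bar\mu_2,\qquad\sigma=\tfrac12+i\eta,$$

with $\delta,\kappa>0$ and $\eta$ real. Put

$$M(\mu)=(\mu-\mu_1)(\mu-\mu_2),\qquad\widetilde M(\mu)=(\mu-\mu_3)(\mu-\mu_4),\qquad P=M\widetilde M,\qquad I_j=\sum_kc_k\mu_k^j.$$

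**The first condition.** Write $\mu_k^\sigma=e^{\pm i\pi\sigma}(-\mu_k)^\sigma$, with the plus sign for $k=1,2$. This shows that $\delta I_0$ extends smoothly to $\delta=0$, where it equals

$$\tfrac19\cosh(\pi\eta)\,(1+4^\sigma/\kappa).$$

The last factor vanishes at $\kappa=2$, $\eta=\eta_0:=\pi/\log4$. Its derivatives there in $\kappa$ and $\eta$ are $1/2$ and $-i\log4$, which are independent over $\mathbb R$. By the implicit function theorem, for small $\delta>0$ we can choose $(\kappa,\eta)$ so that $I_0=0$, with $(\kappa,\eta)\to(2,\eta_0)$ as $\delta\to0$.

**The second condition.** Put $e=\mu_1+\mu_2$ and

$$Y=\sum_kc_k\widetilde M(\mu_k)=I_2-\bar eI_1=\frac{\mu_1^\sigma-\mu_2^\sigma}{\mu_1-\mu_2},\qquad Z=\sum_kc_kM(\mu_k)=I_2-eI_1=\frac{\mu_3^\sigma-\mu_4^\sigma}{\mu_3-\mu_4}.$$

As $\delta\to0$ we have $Y\to ie^{-\pi\eta_0}$ and $Z\to-ie^{\pi\eta_0}$. In particular, for small $\delta$ we have $Y\ne Z$, so $I_1\ne0$.

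We claim that $Y/Z$ is real. Consider the polynomial $\mathcal B(z,z')=(P(z)-P(z'))/(z-z')$. The value $\mathcal B(\mu_k,\bar\mu_l)$ is $P'(\mu_k)$ if $\bar\mu_l=\mu_k$, and is $0$ otherwise. Since $\sigma+\bar\sigma=1$,

$$\sum_{k,l}\mathcal B(\mu_k,\bar\mu_l)c_k\bar c_l=\sum_k\frac{\mu_k}{P'(\mu_k)}=0.$$

Expanding $\mathcal B$ in monomials and using $I_0=0$, we find that the left side equals $2\operatorname{Re}(I_2\bar I_1)-2(\operatorname{Re}e)|I_1|^2$. Therefore $\operatorname{Re}(Y\bar I_1)=\operatorname{Re}(Z\bar I_1)=0$, which proves the claim.

Fix a small $\delta$. Then $Y/Z<0$, so there is $\theta\in(0,1)$ with $\theta Z+(1-\theta)Y=0$. For real $\rho$, define

$$a(\mu,\mu')=\theta M(\mu)\widetilde M(\mu')+(1-\theta)\widetilde M(\mu)M(\mu')+\rho(\mu-\mu')^2.$$

This form is Hermitian, $a(\mu,\mu)=P(\mu)$, and $b_1=\theta M+(1-\theta)\widetilde M+\rho$. So the odd case of (20) holds for every $\rho$.

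**Positivity.** Let $M_j$ be the coefficients of $M$. For $\rho=0$, the form is

$$\theta\Big|\sum M_jX_j\Big|^2+(1-\theta)\Big|\sum\bar M_jX_j\Big|^2.$$

It is nonnegative, and its kernel is spanned by one real vector $X$. At that vector, the term containing $\rho$ equals $2\rho(X_0X_2-X_1^2)$.

If $X_0X_2=X_1^2$, then $X$ is proportional to $(0,0,1)$ or to $(1,\mu,\mu^2)$ with $\mu$ real. Neither satisfies $\sum M_jX_j=0$, since $M$ is monic and has no real root. So $X_0X_2\ne X_1^2$, and the form is positive definite for small $\rho$ of the appropriate sign.

### 6.4. Truncation

In either example, let $u_R$ be the solution corresponding to

$$\Theta''(z)=(1+z)^{-\sigma}(1+z/R)^{-3}.$$

The points $z=s+\nu_k|x|$ lie in a fixed sector $|\arg z|\le\pi-c$, and $|z|\approx s+|x|$. In this sector,

$$|\Theta''(z)|+(1+|z|)|\Theta'''(z)|\lesssim(1+|z|)^{-1/2}(1+|z|/R)^{-3}.$$

This gives the qualitative assertions of Theorem 3. For $1\le|z|\le R$, the functions $\Theta''$ and $\Theta'''$ equal $z^{-\sigma}$ and $-\sigma z^{-\sigma-1}$ up to relative errors $O(1/|z|+|z|/R)$.

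On $s=0$, the main terms of $\nabla^2u_R$ cancel by (21). Hence

$$\|\nabla^2u_R\|_{L^2(\partial\Omega)}^2\lesssim1+\int_1^R\Big(\frac1x+\frac xR\Big)^2\frac{dx}x\lesssim1.$$

For $j=0,1$, the function $y\mapsto\sum_kc_k(1+\nu_ky)^{-\sigma-j}$ is real analytic. It is not identically zero, since otherwise its Taylor coefficients and the Vandermonde determinant would force every $c_k$ to vanish. So both functions are bounded away from zero on some interval $I\subset(0,1/4)$.

It follows that, for a fixed large $C$,

$$|\partial_t^2u_R|\gtrsim s^{-1/2},\qquad|\partial_t^3u_R|\gtrsim s^{-3/2}\qquad\text{when }x/s\in I,\ C<s<R/C.$$

The second bound gives $\iint s|\partial_t^3u_R|^2\,dx\,ds\gtrsim\log R$. The first gives $\widetilde N(\partial_t^2u_R)(x)\gtrsim|x|^{-1/2}$ for $C<|x|<R/(4C)$, and hence $\|\widetilde N(\partial_t^2u_R)\|_2^2\gtrsim\log R$. ∎
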